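\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\def\H{{\mathcal H}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\V{{\mathcal V}}
\def\D{{\mathfrak D}}
\def\R{\mathbb R}
\def\A{\mathsf A}
\def\LL{\mathsf L}
\def\PP{\mathsf P}
\def\HH{\mathbb H}
\def\EE{\mathbb E}
\def\JJ{\mathbb J}
\def\KK{\mathbb K}
\def\BB{\mathbb B}
\def\VV{\mathbb V}
\def\XX{\mathbb X}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Exact decay rates for the Bresse-Gurtin-Pipkin system]
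{Exact decay rates for the Bresse-Gurtin-Pipkin system\\ with variable coefficients and singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the decay rate of the thermoelastic Bresse system with Gurtin-Pipkin heat conduction. The coefficients, curvature included, are Lipschitz functions of the position, each end carries any combination of Dirichlet and natural boundary conditions, and the two memory kernels may be unbounded or discontinuous. Under a nondegeneracy condition satisfied by all absolutely continuous kernels, we prove matching upper and lower decay bounds and we characterize exponential stability. For analytic coefficients and kernels behaving like powers at the origin, we compute the decay exponent in all cases. In particular, for bounded kernels the rate is exactly $t^{-(m+1)/2}$, where $m$ is the highest order of a zero of the two stability numbers. Dell'Oro's alternative between the rate $t^{-1/2}$ and exponential decay corresponds to $m=0$ and $m=\infty$. For his coefficients and boundary conditions, we characterize exponential stability among all monotone summable memory kernels.
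\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preamble}
The Bresse-Gurtin-Pipkin (BGP) system models a curved thermoelastic beam of length $\ell$. Its unknowns are the displacements $\varphi,w$, the rotation angle $\psi$ and two temperatures $\vartheta,\xi$. In terms of the forces, the bending moment and the (reversed) heat fluxes
\begin{gather*}
Q=k(\varphi_x+\psi+lw),\qquad M=b\psi_x-\gamma\vartheta,\qquad N=k_0(w_x-l\varphi)-\gamma\xi,\\
p=\varpi\int_0^\infty g(s)\vartheta_x(t-s)\,\d s,\qquad q=\varpi\int_0^\infty h(s)\xi_x(t-s)\,\d s,
\end{gather*}
it reads
\begin{equation}\label{BGP}
\begin{cases}
\rho_1\varphi_{tt}=Q_x+lN,\\
\rho_2\psi_{tt}=M_x-Q,\\
\rho_1w_{tt}=N_x-lQ,\\
\rho_3\vartheta_t+\gamma\psi_{xt}=p_x,\\
\rho_3\xi_t+\gamma(w_x-l\varphi)_t=q_x.
\end{cases}
\end{equation}
Throughout, $\rho_1,\rho_2,\rho_3,k,k_0,b,\varpi,l,\gamma$ are strictly positive Lipschitz functions on $[0,\ell]$. The functions $g,h$ are bounded, convex and summable, and $\mu=-g'$, $\nu=-h'$ are called memory kernels. At each endpoint, we select one member of each of the five pairs
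\begin{equation}\label{BC}
(\varphi_t,Q),\qquad(\psi_t,M),\qquad(\vartheta,p),\qquad(w_t,N),\qquad(\xi,q),
\end{equation}
and we require it to vanish. Two examples are the mixed and the clamped conditions
\begin{align}
\varphi=M=N=\vartheta=\xi=0\qquad&\text{at }x=0,\ell,\label{mixed}\\
\varphi=\psi=w=\vartheta=\xi=0\qquad&\text{at }x=0,\ell.\label{clamped}
\end{align}

\subsection{Known stability results}
Heat conduction damps the shear motion only indirectly, so stability depends on relations among the coefficients. For the Bresse system with the Fourier law, these were found by Z.~Liu and B.~Rao \cite{LR}. Hyperbolic laws were studied in \cite{DP,SR,SAM} for the Timoshenko system and in \cite{D15,LS} for Bresse systems. For \eqref{BGP}, F.~Dell'Oro \cite{D} considered the stability numbers
\begin{align*}
\chi_g&=\Big(\frac{\rho_3}{\varpi g(0)}-\frac{\rho_1}{k}\Big)\Big(b-\frac{k\rho_2}{\rho_1}\Big)+\frac{\gamma^2}{\varpi g(0)},\\
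\chi_h&=\Big(\frac{\rho_3}{\varpi h(0)}-\frac{\rho_1}{k}\Big)(k_0-k)+\frac{\gamma^2}{\varpi h(0)}.
\end{align*}
He proved that the solution semigroup $S(t)=\e^{t\A}$ is exponentially stable exactly when $\chi_g\chi_h=0$, and that otherwise $\|S(t)\A^{-1}\|$ is ${\rm O}(t^{-1/2})$ but not ${\rm o}(t^{-1/2})$. His theorem requires constant coefficients, the conditions \eqref{mixed}, and bounded absolutely continuous memory kernels obeying the Dafermos inequality $\mu'+\omega\mu\le0$ for some $\omega>0$.

More recently, J.~Zhou \cite{Z} treated the model with one temperature about which a conjecture was made in \cite{D}, under the same three restrictions. P.R.~de Lima \cite{dL} proved that equal wave speeds are necessary for the exponential stability of clamped Timoshenko and Bresse beams with one temperature and the Fourier law. Nonuniform Timoshenko beams with frictional or thermal damping were studied in \cite{AJMM,AKS}. We know of no optimal rate for \eqref{BGP} when any of the three restrictions is lifted.

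\subsection{Main results}
We lift the three restrictions at once. Precise statements are in Section~\ref{sec:stat}. In items I--III the kernels satisfy a nondegeneracy condition, which holds whenever neither $\mu'$ nor $\nu'$ vanishes almost everywhere.

\subsection*{I}
Let $\delta_n$ measure the power dissipated by the bending and axial subsystems when they are driven by the $n$-th free shear mode. If the kernels have uniformly exponential tails, then either $\inf\delta_n>0$ and $S(t)$ is exponentially stable, or
$$
c\,\sup_n\frac{\e^{-C\delta_nt}}{n}\le\|S(t)\A^{-1}\|\le C\sup_n\frac{\e^{-c\delta_nt}}{n},\qquad t\ge1.
$$
Without the tail condition, classical solutions have no uniform decay rate. For constant coefficients, we give the order of $\delta_n$ in closed form.

\subsection*{II}
We obtain a necessary and sufficient condition for exponential stability, which is the same for all the boundary conditions \eqref{BC}. For constant coefficients, it requires that a stability number vanish \emph{and} that the corresponding memory kernel be bounded.

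\subsection*{III}
Let the coefficients be analytic, and let $\mu(s)\asymp s^{-\alpha_g}$ and $\nu(s)\asymp s^{-\alpha_h}$ as $s\to0$. Call $m_g,m_h\in\{0,1,\ldots,\infty\}$ the highest orders of vanishing of $\chi_g,\chi_h$ on $[0,\ell]$. Then
$$
\|S(t)\A^{-1}\|\asymp t^{-1/\beta},\qquad\beta=\min\{\beta(m_g,\alpha_g),\beta(m_h,\alpha_h)\},
$$
where $\beta=0$ stands for exponential stability and
\begin{equation}\label{beta}
\beta(m,\alpha)=
\begin{cases}
2-\alpha&\text{if }m=0,\\[1mm]
\max\Big\{\dfrac{2}{m+1},\ \alpha+\dfrac{1-\alpha}{m}\Big\}&\text{if }1\le m<\infty,\\[3mm]
\alpha&\text{if }m=\infty.
\end{cases}
\end{equation}

\subsection*{IV}
For constant coefficients and the conditions \eqref{mixed}, nondegeneracy is itself necessary for exponential stability. So in the setting of \cite{D} our criterion needs no hypothesis on the kernels. For the clamped beam, we show that this necessity is false.

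\subsection*{Plan of the paper}
Section~\ref{sec:com} contains some comments and Section~\ref{sec:not} fixes the notation. The results are stated in Section~\ref{sec:stat}. Item I is proved in Sections~\ref{sec:pre}--\ref{sec:main}. In Section~\ref{sec:delta} we estimate $\delta_n$, and in Sections~\ref{sec:exp}--\ref{sec:deg} we deduce the remaining theorems.

\section{Comments and Comparisons}\label{sec:com}

\subsection*{I}
For bounded kernels, \eqref{beta} gives the rate $t^{-(m+1)/2}$ with $m=\max\{m_g,m_h\}$. Thus one zero of a stability number, even at an endpoint, improves on $t^{-1/2}$. The effect of a singular kernel depends on $m$. It speeds up the decay if $m=0$, has no effect if $m=1$, and slows it down if $m\ge2$ and $\alpha>1/(m+1)$.

\subsection*{II}
Several ingredients are borrowed. The tail condition is the one of Chepyzhov and Pata \cite{CP}, used for viscoelastic Timoshenko beams in \cite{CDP}. The influence of a singular kernel on resolvent growth was observed, for an abstract equation with memory, by Dell'Oro, Laeng and Pata \cite{DLP}. Lemma~\ref{obs} rests on a Kalman-type condition, as in the theory of partially dissipative hyperbolic systems \cite{BZ,SK}. We apply it on intervals one wavelength long, which makes it insensitive to the boundary conditions. We then isolate one shear mode by a Grushin problem (see \cite{SZ}). These two steps replace the multipliers and the trigonometric ansatz of \cite{D}.

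\subsection*{III}
Two questions are left open. We do not compute decay rates for degenerate kernels, such as finite step functions. Outside the setting of \cite{D}, we also do not characterize exponential stability for them. Theorem~\ref{thm:deg} shows that the answer depends on the boundary conditions.

\section{Notation}\label{sec:not}

All spaces are complex. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and the norm of $L^2=L^2(0,\ell)$, also for vector and matrix functions, and $\|\cdot\|$ for operator norms. A subscript $*$ on a space indicates zero mean. The relation $a\lesssim a'$ means $a\le Ca'$, where $C$ depends only on $\ell$, the coefficients and the kernels, and $a\asymp a'$ means $a\lesssim a'\lesssim a$. The Laplace transform is $\hat f(z)=\int_0^\infty f(s)\e^{-zs}\d s$.

\section{Rigorous Statements}\label{sec:stat}

\subsection{Assumptions on the kernels}\label{sub:ker}
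The memory kernels $\mu,\nu:(0,\infty)\to[0,\infty)$ are nonincreasing, right-continuous and summable, and $g(s)=\int_s^\infty\mu$, $h(s)=\int_s^\infty\nu$ have unit mass. We set
$$
\Lambda_1(z)=z\hat\mu(z)=\int_0^\infty(1-\e^{-zs})\,(-\d\mu(s)),\qquad
d_1(\lambda)=\Re\Lambda_1(\i\lambda)\ge0,
$$
and we define $\Lambda_2,d_2$ from $\nu$ in the same way. We shall refer to two conditions, written here for $\mu$:
\begin{gather}
\mu(t+s)\le C\e^{-\omega t}\mu(s)\quad\text{for some }C,\omega>0\text{ and all }t,s>0,\tag{K1}\label{K1}\\
\liminf_{\lambda\to\infty}d_1(\lambda)>0.\tag{K2}\label{K2}
\end{gather}
When no kernel is named, they are meant for both $\mu$ and $\nu$. The Dafermos inequality is \eqref{K1} with $C=1$. By the Riemann-Lebesgue lemma, \eqref{K2} holds as soon as $\mu'\ne0$ on a set of positive measure.

\subsection{The semigroup}
Let $\mathcal X=L^2_*$ if $\vartheta$ is required to vanish at both ends, and $\mathcal X=L^2$ otherwise, with the inner product weighted by $\varpi$. We put $\M=L^2_\mu(\R^+;\mathcal X)$, and we define $\N$ likewise from $\xi$ and $\nu$. On both spaces, $T=-\partial_s$ denotes the generator of the contraction semigroup of right translations. Its domain consists of the functions that have their derivative in the same space and vanish at $s=0$.

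We use the velocities $\Phi=\varphi_t$, $\Psi=\psi_t$, $W=w_t$ and the Dafermos histories $\eta(s)=\int_0^s\vartheta_x(t-r)\d r$, $\zeta(s)=\int_0^s\xi_x(t-r)\d r$. The state
$$
u=(\Phi,Q,\Psi,M,\vartheta,W,N,\xi,\eta,\zeta)\in\E=(L^2)^8\times\M\times\N
$$
is measured by the energy norm
\begin{align*}
\|u\|_\E^2=\int_0^\ell\Big[&\rho_1|\Phi|^2+\rho_2|\Psi|^2+\rho_1|W|^2+\frac{|Q|^2}{k}+\frac{|M+\gamma\vartheta|^2}{b}+\frac{|N+\gamma\xi|^2}{k_0}\\
&+\rho_3|\vartheta|^2+\rho_3|\xi|^2\Big]\d x+\|\eta\|_\M^2+\|\zeta\|_\N^2.
\end{align*}
To $u$ we associate $p=\varpi\int_0^\infty\mu\eta\,\d s$, $q=\varpi\int_0^\infty\nu\zeta\,\d s$ and the vector $y=(y_0,y_1,y_2)$, whose shear, bending and axial blocks are
$$
y_0=(\Phi,Q),\qquad y_1=(\Psi,M,\vartheta,p),\qquad y_2=(W,N,\xi,q).
$$
Let $\V_j$ be the space of those $y_j\in H^1$ that satisfy the chosen boundary conditions, and let $\V=\V_0\times\V_1\times\V_2$. System \eqref{BGP} becomes
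\begin{equation}\label{first}
\begin{aligned}
\rho_1\Phi_t&=Q_x+lN,&Q_t&=k(\Phi_x+\Psi+lW),\\
\rho_2\Psi_t&=M_x-Q,&(M+\gamma\vartheta)_t&=b\Psi_x,\\
\rho_1W_t&=N_x-lQ,&(N+\gamma\xi)_t&=k_0(W_x-l\Phi),\\
\rho_3\vartheta_t&=p_x-\gamma\Psi_x,&\eta_t&=T\eta+\vartheta_x,\\
\rho_3\xi_t&=q_x-\gamma(W_x-l\Phi),&\zeta_t&=T\zeta+\xi_x.
\end{aligned}
\end{equation}
We write it as $u_t=\LL u$, where $\D(\LL)=\{u\in\E:\ y\in\V,\ \eta,\zeta\in\D(T)\}$. Let $\E_0$ be the span of the eigenvectors of $\LL$ with $\eta=\zeta=0$. These motions carry no heat flux and do not depend on the kernels.

\begin{proposition}\label{gen}
The operator $\LL$ generates a contraction semigroup on $\E$. The space $\E_0$ is finite-dimensional and reduces the semigroup, which is unitary on it.
\end{proposition}

We call $S(t)=\e^{t\A}$ the restriction of this semigroup to $\H=\E_0^\perp$.

\begin{remark}
This construction gives the customary phase spaces. Under \eqref{mixed} or \eqref{clamped}, an eigenvector with $\eta=\zeta=0$ and eigenvalue $z$ satisfies $\vartheta=\xi=zM=zN=\Psi_x=W_x-l\Phi=0$, and the remaining equations are solved directly. Under \eqref{clamped}, $\E_0$ consists of the static stresses with $Q_x+lN=M_x-Q=N_x-lQ=0$. Hence $\H$ consists of the states coming from displacements $\varphi,\psi,w\in H^1_0$. Under \eqref{mixed}, with constant coefficients and $l\ell\notin\pi\mathbb N$ as in \cite{D}, $\E_0$ consists of the states with $\Psi,W,Q$ constant and the other components zero. Then $\H$ corresponds to $\varphi\in H_0^1$, $\psi,w\in H^1_*$, $\Psi,W\in L^2_*$, and $S(t)$ is the semigroup of \cite{D}.
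\end{remark}

\subsection{The damping numbers}
Let $\JJ$ be the matrix, of any even size, that swaps the two entries of each consecutive pair. We introduce
$$
\HH_0=\begin{bmatrix}\rho_1&0\\0&\frac1k\end{bmatrix},\quad
\HH_1=\begin{bmatrix}\rho_2&0&0&0\\0&\frac1b&\frac\gamma b&0\\0&\frac\gamma b&\rho_3+\frac{\gamma^2}b&0\\0&0&0&\frac1{\varpi g(0)}\end{bmatrix},\quad
\KK_1=\begin{bmatrix}0&1\\0&0\\0&0\\0&0\end{bmatrix},\quad
\KK_2=\begin{bmatrix}0&l\\l&0\\0&0\\0&0\end{bmatrix}.
$$
Let $\EE_1(z)$ be $\HH_1$ with $g(0)$ replaced by $z\hat g(z)=g(0)-\hat\mu(z)$. The matrices $\HH_2,\EE_2(z)$ are obtained from $\HH_1,\EE_1(z)$ by writing $\rho_1,k_0,h$ in place of $\rho_2,b,g$, and $\EE_0=\HH_0$. We set
$$
\PP_j(z)=z\EE_j(z)-\JJ\partial_x,\qquad j=0,1,2,
$$
where $z\EE_j(z)$ is extended to $z=0$ by continuity.

The free shear modes are the solutions $e_n\in\V_0$ of $\PP_0(\i\lambda_n)e_n=0$ with $0<\lambda_1<\lambda_2<\cdots$, normalized by $\la\HH_0e_n,e_n\ra=1$. There is $n_0$ such that, for $n\ge n_0$ and $j=1,2$, the problem
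$$
\PP_j(\i\lambda_n)y_{n,j}=-\KK_je_n,\qquad y_{n,j}\in\V_j,
$$
has a unique solution, provided that \eqref{K2} holds (Lemma~\ref{rod}). The \emph{damping numbers} are
$$
\delta_n=\delta_{n,1}+\delta_{n,2},\qquad\delta_{n,j}=d_j(\lambda_n)\|y_{n,j}\|^2>0.
$$

Finally, we need the reciprocals of the wave speeds. Let $\sigma_0=\sqrt{\rho_1/k}$, and let $\sigma_1<\sigma_2$ and $\sigma_3<\sigma_4$ be the positive roots of
$$
(b\sigma^2-\rho_2)(\varpi g(0)\sigma^2-\rho_3)=\gamma^2\sigma^2
\quad\text{and}\quad
(k_0\sigma^2-\rho_1)(\varpi h(0)\sigma^2-\rho_3)=\gamma^2\sigma^2,
$$
respectively. Since $\sigma_1^2<\rho_2/b<\sigma_2^2$ and $\sigma_3^2<\rho_1/k_0<\sigma_4^2$, the roots are simple and as regular as the coefficients. We put
$$
\tau_i(x)=\int_0^x(\sigma_i-\sigma_0),\qquad i=1,\ldots,4.
$$

\subsection{The results}
Unless otherwise stated, the coefficients are Lipschitz and the boundary conditions are any of those in \eqref{BC}.

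\begin{theorem}\label{thm:main}
If \eqref{K1} fails for one of the kernels, then $0\in\sigma(\A)$ and $\|S(t)(1-\A)^{-1}\|\ge1$ for all $t\ge0$. If \eqref{K1} and \eqref{K2} hold, then $\i\R\subset\varrho(\A)$ and the following alternative holds.
\begin{enumerate}
\item[(i)] If $\inf_{n\ge n_0}\delta_n>0$, then $S(t)$ is exponentially stable.
\item[(ii)] If $\inf_{n\ge n_0}\delta_n=0$, then $S(t)$ is not exponentially stable, and there are $c,C>0$ such that
$$
c\sup_{n\ge n_0}\frac{\e^{-C\delta_nt}}{n}\le\|S(t)\A^{-1}\|\le C\sup_{n\ge n_0}\frac{\e^{-c\delta_nt}}{n},\qquad\forall t\ge1.
$$
\end{enumerate}
In both cases $\|S(t)\A^{-1}\|\lesssim t^{-1/2}$.
\end{theorem}

\begin{theorem}\label{thm:exp}
Assume \eqref{K2}. Then $S(t)$ is exponentially stable if and only if \eqref{K1} holds together with at least one of the following conditions:
\begin{enumerate}
\item[(a)] $\mu$ is bounded, and $\tau_1$ or $\tau_2$ is constant on a set of positive measure;
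\item[(b)] $\nu$ is bounded, and $\tau_3$ or $\tau_4$ is constant on a set of positive measure.
\end{enumerate}
\end{theorem}

By \eqref{chi} below, the condition on $\tau_1,\tau_2$ holds if $\chi_g$ vanishes on an interval. For constant coefficients, it means $\chi_g=0$.

\begin{theorem}\label{thm:const}
Assume \eqref{K2}, and let the coefficients be constant. Then, as $n\to\infty$,
$$
\delta_n\asymp\frac{d_1(\lambda_n)}{\chi_g^2\lambda_n^2+|\Lambda_1(\i\lambda_n)|^2}+\frac{d_2(\lambda_n)}{\chi_h^2\lambda_n^2+|\Lambda_2(\i\lambda_n)|^2}.
$$
\end{theorem}

For instance, if $\chi_g\chi_h=0$ and $\mu(s)=\nu(s)=4\log_+(1/s)$, then $\delta_n\asymp1/\log n$, and $-\log\|S(t)\A^{-1}\|\asymp\sqrt t$ for large $t$.

For smooth coefficients, we set $m_g=0$ if $\chi_g$ has no zeros in $[0,\ell]$, and $m_g=\infty$ if it vanishes on an interval. If it has zeros, all of finite order, $m_g$ is their highest order. We define $m_h$ likewise. For coefficients analytic on $[0,\ell]$, both numbers are always defined.

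\begin{theorem}\label{thm:rates}
Let the coefficients be smooth and such that $m_g,m_h$ are defined. Assume \eqref{K1} and \eqref{K2}, and let $\mu(s)\asymp s^{-\alpha_g}$, $\nu(s)\asymp s^{-\alpha_h}$ as $s\to0$, with $\alpha_g,\alpha_h\in[0,1)$. With the notation \eqref{beta}, put $\beta=\min\{\beta(m_g,\alpha_g),\beta(m_h,\alpha_h)\}$. If $\beta=0$, then $S(t)$ is exponentially stable. Otherwise
$$
\|S(t)\A^{-1}\|\asymp t^{-1/\beta},\qquad\forall t\ge1.
$$
\end{theorem}

The last theorem concerns the role of \eqref{K2}.

\begin{theorem}\label{thm:deg}
Let the coefficients be constant.
\begin{enumerate}
\item[(i)] Under \eqref{mixed}, for arbitrary kernels as in Subsection~\ref{sub:ker}, $S(t)$ is exponentially stable if and only if \eqref{K1} and \eqref{K2} hold and
$$
\big[\chi_g=0\text{ and $\mu$ is bounded}\,\big]\quad\text{or}\quad\big[\chi_h=0\text{ and $\nu$ is bounded}\,\big].
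$$
\item[(ii)] Under \eqref{clamped}, let $\chi_g=\chi_h=0$ and let $\mu,\nu$ be bounded and satisfy \eqref{K1}. If $\nu$ satisfies \eqref{K2}, then $S(t)$ is exponentially stable, whether or not $\mu$ does.
\end{enumerate}
\end{theorem}

Part (ii) allows $g(s)=2(1-s)_+$, for which $d_1(\lambda)=2(1-\cos\lambda)$. The same beam is then exponentially stable under \eqref{clamped} but not under \eqref{mixed}.

\section{Reduction to a Boundary Value Problem}\label{sec:pre}

The system is real, so at high frequencies it is enough to consider $\lambda\to+\infty$.

\subsection{The kernels}
Let $\Lambda=\Lambda_j$ and $d=d_j$. The Riemann-Lebesgue lemma gives $\Lambda(\i\lambda)={\rm o}(\lambda)$. Since $\int_0^\infty s\,(-\d\mu)=g(0)$, the function $\Lambda$ is Lipschitz on $\i\R$. Under \eqref{K1} it is analytic and Lipschitz on a half-plane $\Re z>-r_1$ with $r_1>0$, which we may take inside $\varrho(T)$. As $\sqrt{2d_1(\lambda)}$ is the norm of $1-\e^{-\i\lambda s}$ in $L^2(-\d\mu)$, we have
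\begin{equation}\label{sub}
\begin{gathered}
\sqrt{d(\lambda+\lambda')}\le\sqrt{d(\lambda)}+\sqrt{d(\lambda')},\\
|\Lambda(\i\lambda+\i\lambda')-\Lambda(\i\lambda)-\Lambda(\i\lambda')|\le2\sqrt{d(\lambda)d(\lambda')}.
\end{gathered}
\end{equation}
In particular, \eqref{K2} forces $d(\lambda)>0$ for all $\lambda\ne0$. Next, $\hat g$ has no zeros on $\i\R$, because $\hat g(0)=1$ and $|\hat\mu(\i\lambda)|<g(0)$ for $\lambda\ne0$. Moreover,
\begin{equation}\label{ghat}
\frac1{\hat g(z)}=\frac z{g(0)}+\frac{\Lambda_1(z)}{g(0)(g(0)-\hat\mu(z))},\qquad
\Re\frac1{\hat g(\i\lambda)}=\frac{d_1(\lambda)}{|g(0)-\hat\mu(\i\lambda)|^2},
\end{equation}
and similarly for $h$. Let $\Pi$ be the projection onto the last coordinate. For large $\lambda$ and $j=1,2$, it follows that
\begin{equation}\label{diss}
\lambda|\EE_j(\i\lambda)-\HH_j|\asymp|\Lambda_j(\i\lambda)|,\qquad
\Re\la\PP_j(\i\lambda)y,y\ra\asymp d_j(\lambda)\|\Pi y\|^2\quad\forall y\in\V_j.
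\end{equation}
Under \eqref{K1}, differentiating \eqref{ghat} with $\hat\mu=\Lambda_1/z$ also gives
\begin{equation}\label{lip}
\|\PP_j(z)-\PP_j(z')\|_{L^2\to L^2}\lesssim|z-z'|
\end{equation}
for $z,z'$ with large imaginary parts and real parts in $(-r_1,r_1)$.

\subsection{The matrices}
The eigenvalues of $\JJ\HH_j$ are simple and form the sets
$$
\Sigma_0=\{\pm\sigma_0\},\qquad\Sigma_1=\{\pm\sigma_1,\pm\sigma_2\},\qquad\Sigma_2=\{\pm\sigma_3,\pm\sigma_4\}.
$$
Indeed, $b\varpi g(0)\det(\HH_1-\sigma\JJ)=(b\sigma^2-\rho_2)(\varpi g(0)\sigma^2-\rho_3)-\gamma^2\sigma^2$. The same computation yields, for $\kappa\in\mathbb C$,
\begin{gather}
\chi_g=-\frac b{\sigma_0^2}(\sigma_0^2-\sigma_1^2)(\sigma_0^2-\sigma_2^2),\label{chi}\\
\det(\HH_1\mp\sigma_0\JJ+\kappa\Pi)=-\frac{\sigma_0^2}b(\chi_g+c_g\kappa),\qquad c_g=\rho_3\Big(b-\frac{k\rho_2}{\rho_1}\Big)+\gamma^2.\label{det}
\end{gather}
The functions $\chi_g$ and $c_g$ have no common zero, since there we would get $b=k\rho_2/\rho_1$ and then $\gamma=0$. The analogous statements hold for $\HH_2$ and $\chi_h$.

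For $\sigma\in\Sigma_j$, let $r_j(\sigma)$ be the real solution of $\HH_jr=\sigma\JJ r$ with first component $1$. It is Lipschitz in $x$. The matrix $\HH_j-\sigma\JJ$ is tridiagonal with nonzero off-diagonal entries, so the first and last components of a null vector are nonzero. Its first and last rows then show that no component vanishes. For $j=1,2$, the vector $r_j(-\sigma)$ differs from $r_j(\sigma)$ by the sign of the two middle components. The coupling coefficients $\Gamma_j(\sigma,\sigma')=r_j(\sigma)^\top\KK_jr_0(\sigma')$ are
\begin{equation}\label{coup}
\Gamma_1(\sigma,\sigma')=\frac{\rho_1}{\sigma'},\qquad\Gamma_2(\sigma,\sigma')=l\rho_1\Big(\frac1\sigma+\frac1{\sigma'}\Big).
\end{equation}
They do not vanish when $\sigma\sigma'>0$.

Given a base point $x_0$ (which is $0$ unless specified), we expand $y_j\in H^1$ as
\begin{equation}\label{wkb}
y_j=\sum_{\sigma\in\Sigma_j}a_\sigma\,\e^{\i\lambda\int_{x_0}^x\sigma}\,r_j(\sigma).
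\end{equation}
By differentiation, the vector $a$ of the \emph{amplitudes} satisfies
\begin{equation}\label{amp}
|a|\asymp|y_j|,\qquad|a_x|\lesssim|y_j|+|(\i\lambda\HH_j-\JJ\partial_x)y_j|.
\end{equation}
For $e_n$ the flux $e_n^*\JJ e_n$ is constant, hence zero, so that $|a_{\sigma_0}|=|a_{-\sigma_0}|$. By the Gronwall lemma, the amplitudes of $e_n$ therefore satisfy
\begin{equation}\label{ampe}
|a_{\pm\sigma_0}|\asymp1,\qquad|\partial_xa_{\pm\sigma_0}|\lesssim1.
\end{equation}
The numbers $\lambda_n^2$ are the positive eigenvalues of $-(k\Phi_x)_x=\lambda^2\rho_1\Phi$ with Dirichlet or Neumann conditions, and they are simple. The modified Pr\"ufer angle solves $\theta_x=\lambda\sigma_0+\frac14(\log k\rho_1)_x\sin2\theta$, so $\partial_\lambda\theta(\ell)\asymp1$. Thus
\begin{equation}\label{gap}
\lambda_{n+1}-\lambda_n\asymp1,\qquad\lambda_n\asymp n.
\end{equation}

\subsection{An observability estimate}
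The next lemma needs no boundary conditions, and neither \eqref{K1} nor \eqref{K2}.

\begin{lemma}\label{obs}
Let $j\in\{1,2\}$, let $\lambda$ be large, and evaluate $\PP_0,\PP_j$ at $\i\lambda$. For all $y_0,y_j\in H^1$,
\begin{align}
\lambda^{-1}\|y_0\|+\|y_j\|&\lesssim\|\Pi y_j\|+\lambda^{-1}\|\PP_jy_j+\KK_jy_0\|+\lambda^{-2}\|\PP_0y_0\|,\label{O1}\\
\|y_j\|&\lesssim\|\Pi y_j\|+\lambda^{-1/2}\|\PP_jy_j\|_{L^1}.\label{O2}
\end{align}
\end{lemma}

\begin{proof}
The vector $Z=(y_0/(\i\lambda),y_j)$ solves $Z_x=\i\lambda(\mathbb A(x)+{\rm o}(1))Z+F$, where
$$
\mathbb A=\begin{bmatrix}\JJ\HH_0&0\\\JJ\KK_j&\JJ\HH_j\end{bmatrix},\qquad|F|\le\lambda^{-1}|\PP_0y_0|+|\PP_jy_j+\KK_jy_0|.
$$
We claim that no eigenvector $(v_0,v)$ of $\mathbb A(x)$ has last component zero. Call $\sigma$ the eigenvalue. If $v_0=0$, then $v$ is a multiple of $r_j(\sigma)$ and the claim is known. Otherwise we may take $v_0=r_0(\sigma)=(1,\rho_1/\sigma)$, and $(\HH_j-\sigma\JJ)v+\KK_jv_0=0$. If the last component of $v$ vanishes, the last two rows give $v=(a,0,0,0)$. For $j=1$, the first two rows read $\rho_2a+\rho_1/\sigma=0$ and $\sigma a=0$. For $j=2$, they read $a=-l/\sigma$ and $a=l/\sigma$. Both cases are impossible, and the claim follows.

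The null space of the seminorm $v\mapsto\|\Pi\e^{\i t\mathbb A(x)}v\|_{L^2_t(0,1)}$ is invariant under $\mathbb A(x)$, so it is trivial by the claim. By compactness, this seminorm is equivalent to $|v|$ uniformly in $x$. On an interval $I$ of length $1/\lambda$, we freeze $\mathbb A$ at the left endpoint and rescale. The Duhamel formula gives
$$
\sup_I|Z|\lesssim\lambda^{1/2}\|\Pi Z\|_{L^2(I)}+\|F\|_{L^1(I)}+{\rm o}(1)\sup_I|Z|.
$$
Hence $\|Z\|^2_{L^2(I)}\lesssim\|\Pi Z\|_{L^2(I)}^2+\lambda^{-1}\|F\|^2_{L^1(I)}$. We sum over a covering of $[0,\ell]$ with overlap at most two. The inequality $\|F\|^2_{L^1(I)}\le\lambda^{-1}\|F\|^2_{L^2(I)}$ gives \eqref{O1}, and the choice $y_0=0$ gives \eqref{O2}.
\end{proof}

\subsection{Elimination of the histories}
Define $\PP(z):\V\to(L^2)^{10}$ by
$$
\PP(z)=\operatorname{diag}(\PP_0(z),\PP_1(z),\PP_2(z))+\KK,\qquad
\KK y=(-\KK_1^\top y_1-\KK_2^\top y_2,\ \KK_1y_0,\ \KK_2y_0).
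$$
The matrix $\KK$ is skew-symmetric, and $\JJ\partial_x$ is skew-adjoint on $\V$ with compact resolvent. So $\PP(z)$ is Fredholm of index zero. We also write $\HH=\operatorname{diag}(\HH_0,\HH_1,\HH_2)$.

Let $z$ belong to $\varrho(T)$ in both memory spaces, with $\hat g(z)\hat h(z)\ne0$. For $a\in\mathcal X$ we have $(z-T)^{-1}a=a(1-\e^{-zs})/z$, whose integral against $\mu$ is $\hat g(z)a$. By \eqref{first}, the equation $(z-\LL)u=\tilde u$ is therefore equivalent to
\begin{equation}\label{red}
\PP(z)y=f,\quad y\in\V,\qquad\eta=(z-T)^{-1}(\vartheta_x+\tilde\eta),\qquad\zeta=(z-T)^{-1}(\xi_x+\tilde\zeta).
\end{equation}
Here the components of $f$ in the positions of $p$ and $q$ are
$$
f_p=\frac1{\hat g(z)}\int_0^\infty\mu\,(z-T)^{-1}\tilde\eta\,\d s,\qquad f_q=\frac1{\hat h(z)}\int_0^\infty\nu\,(z-T)^{-1}\tilde\zeta\,\d s.
$$
The other eight are those of $\HH\tilde y$, where $\tilde y$ is the vector associated to $\tilde u$.

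\begin{proof}[Proof of Proposition~\ref{gen}]
Integrating by parts, $\Re\la\LL u,u\ra_\E=\Re\la T\eta,\eta\ra_\M+\Re\la T\zeta,\zeta\ra_\N\le0$. The matrices $\EE_j(1)$ are positive definite, so $\PP(1)$ is injective, hence invertible. By \eqref{red}, $1-\LL$ is onto, and the Lumer-Phillips theorem applies.

An eigenvector with $\eta=\zeta=0$ has an imaginary eigenvalue $\i\lambda$. Its vector $y$ has $p=q=0$ and is an eigenvector of $\HH^{-1}(\JJ\partial_x-\KK)$, which has compact resolvent. For large $\lambda$, \eqref{O1} gives $\lambda^{-1}\|y\|\lesssim\lambda^{-2}\|y\|$, so $y=0$. Thus $\dim\E_0<\infty$. For a generator of contractions, $\ker(\i\lambda-\LL)=\ker(\i\lambda-\LL)^*$. Hence $\E_0$ is reducing, and the semigroup is unitary on it.
\end{proof}

\begin{lemma}\label{transfer}
Assume \eqref{K1}.
\begin{enumerate}
\item[(i)] If every solution of $\PP(\i\lambda)y=0$ in $\V$ has $p=q=0$, then $\i\lambda\in\varrho(\A)$. This is the case for $\lambda=0$ and, under \eqref{K2}, for every $\lambda\in\R$.
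\item[(ii)] In \eqref{red} with $z=\i\lambda$ and $\lambda$ large, we have
$$
\|f_0\|\lesssim\|\tilde u\|_\E,\qquad\|f_j\|\lesssim\sqrt{1+d_j(\lambda)}\,\|\tilde u\|_\E\quad(j=1,2),\qquad\|u\|_\E\lesssim\|y\|+\|\tilde u\|_\E.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{K1} the translation semigroups are exponentially stable, so $(\i\lambda-T)^{-1}$ is bounded uniformly in $\lambda$.

(i) By \eqref{red}, the range of $\i\lambda-\LL$ is the preimage of the range of $\PP(\i\lambda)$ under a bounded map. It is therefore closed, and equal to $\ker(\i\lambda-\LL)^\perp$. If $\PP(\i\lambda)y=0$ and $p=q=0$, then $\vartheta_x=\xi_x=0$. So this kernel lies in $\E_0$, and $\i\lambda-\A$ is bijective. The last assertion follows from $\Re\la\PP(\i\lambda)y,y\ra=0$, together with \eqref{ghat} and $\hat g(0)=\hat h(0)=1$.

(ii) Put $v=\hat g(\i\lambda)f_p\in\mathcal X$. For $a\in\mathcal X$, the dissipativity of $T$ and the equality $\Re\hat g(\i\lambda)=d_1/\lambda^2$ give
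\begin{align*}
0&\le\Re\la a+\tilde\eta,(\i\lambda-T)^{-1}(a+\tilde\eta)\ra_\M\\
&\le\frac{d_1}{\lambda^2}\|a\|_{\mathcal X}^2+\Re\la a,v\ra_{\mathcal X}+\frac C\lambda\|a\|_{\mathcal X}\|\tilde\eta\|_\M+C\|\tilde\eta\|_\M^2.
\end{align*}
Choose $a$ in the direction of $-v$, with norm $\lambda(1+d_1)^{-1/2}\|\tilde\eta\|_\M$. We obtain $\|f_p\|\asymp\lambda\|v\|\lesssim(1+d_1)^{1/2}\|\tilde\eta\|_\M$. Since $\vartheta_x=p/(\varpi\hat g(\i\lambda))-f_p$, it follows that
$$
\|\eta\|_\M\lesssim\lambda^{-1}\|\vartheta_x\|+\|\tilde\eta\|_\M\lesssim\|p\|+\|\tilde\eta\|_\M.
$$
The same argument applies to $f_q$ and $\zeta$.
\end{proof}

\section{Resolvent Estimates}\label{sec:res}

\begin{lemma}\label{rod}
Assume \eqref{K2}, and let $j\in\{1,2\}$. For large $\lambda$, the operator $\PP_j(\i\lambda)$ is invertible on $\V_j$, and $\|\PP_j(\i\lambda)^{-1}\|\lesssim1/d_j(\lambda)$. For large $n$,
\begin{equation}\label{crude}
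\frac{d_j(\lambda_n)}{\lambda_n^2}\lesssim\delta_{n,j}\lesssim|\la\KK_je_n,y_{n,j}\ra|\lesssim\frac1{d_j(\lambda_n)}.
\end{equation}
\end{lemma}

\begin{proof}
If $\PP_j(\i\lambda)y=f$, then \eqref{diss} and \eqref{O1} with $y_0=0$ give $d_j\|y\|^2\lesssim\|f\|\|y\|+d_j\lambda^{-2}\|f\|^2$. Since $d_j\lesssim\lambda$ and the index is zero, the first assertion follows, and with it the last inequality of \eqref{crude}. With $y_0=e_n$, estimate \eqref{O1} becomes $\lambda_n^{-1}+\|y_{n,j}\|\lesssim\|\Pi y_{n,j}\|$. Together with \eqref{diss}, this gives the other two.
\end{proof}

In the rest of the section we assume \eqref{K1} and \eqref{K2}, and $n$ is large. Let $I_n$ be the interval of the points having $\lambda_n$ as a nearest shear frequency. By \eqref{gap}, it has bounded length and contains a neighborhood of $\lambda_n$ of fixed radius. We write $d_j=d_j(\lambda_n)$. Since $d_j(\cdot)$ is Lipschitz and bounded below at infinity, $d_j(\lambda)\asymp d_j$ on $I_n$. We set $e=(e_n,0,0)$ and
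$$
\|y\|_\pm^2=\|y_0\|^2+d_1^{\pm1}\|y_1\|^2+d_2^{\pm1}\|y_2\|^2,
$$
so that $\|y\|_-\lesssim\|y\|\lesssim\|y\|_+$.

\begin{lemma}\label{gru}
There is $r_0>0$, independent of $n$, with the following property. For every $z$ in $\Omega_n=\i I_n\cup\{|z-\i\lambda_n|<r_0\}$ and every $f\in(L^2)^{10}$, the problem
$$
\PP(z)y=f+c\,\HH e,\qquad\la y,\HH e\ra=0,
$$
has a unique solution $(y,c)\in\V\times\mathbb C$. It is analytic in $z$ on the disc, and $\|y\|_++|c|\lesssim\|f\|_-$.
\end{lemma}

\begin{proof}
The problem has index zero, so it suffices to prove the estimate. Let $z=\i\lambda\in\i I_n$. Pairing the equation with $y$ and using \eqref{diss}, we get
$$
d_1\|\Pi y_1\|^2+d_2\|\Pi y_2\|^2\lesssim\|f\|_-\|y\|_+.
$$
The operator $\HH_0^{-1}\JJ\partial_x$ is skew-adjoint for the inner product weighted by $\HH_0$. By \eqref{gap}, its spectrum on the orthogonal complement of $e_n$ is at distance $\gtrsim1$ from $\i\lambda$. Projecting the shear block of the equation onto $e_n$ and onto its complement, we find
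\begin{equation}\label{shear}
\|y_0\|+|c|+\|\PP_0(\i\lambda)y_0\|\lesssim\|f_0\|+\|y_1\|+\|y_2\|.
\end{equation}
We insert this in \eqref{O1} and multiply by $\sqrt{d_j}$. As $d_j={\rm o}(\lambda)$,
$$
\sqrt{d_j}\,\|y_j\|\lesssim\sqrt{d_j}\,\|\Pi y_j\|+\|f\|_-+{\rm o}(1)\|y\|_+.
$$
These three inequalities give $\|y\|_+^2\lesssim\|f\|_-\|y\|_++\|f\|_-^2$, and hence the estimate. By \eqref{lip}, it persists on a disc of small fixed radius about $\i\lambda_n$.
\end{proof}

We may assume that $r_0<r_1$ and $(\lambda_n-r_0,\lambda_n+r_0)\subset I_n$. Let $(v(z),c(z))$ be the solution corresponding to $f=-\KK e$. Then $Y(z)=e+v(z)$ satisfies
\begin{equation}\label{F}
\PP(z)Y(z)=F(z)\HH e,\qquad\la Y(z),\HH e\ra=1,\qquad F(z)=z-\i\lambda_n+c(z).
\end{equation}

\begin{lemma}\label{lemF}
We have $|c(z)|\lesssim\sqrt{\delta_n}$ on $\Omega_n$, and $\Re F(\i\lambda)\asymp\delta_n$ for $\lambda\in I_n$.
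\end{lemma}

\begin{proof}
Set $v^0=(0,y_{n,1},y_{n,2})$, so that $\|v^0\|_+^2=\delta_n$. The pair $(v-v^0,c)$ solves the problem of Lemma~\ref{gru} with $f=-[\PP(z)-\PP(\i\lambda_n)+\KK]v^0$. By \eqref{lip}, we get $\|v\|_++|c|\lesssim\sqrt{\delta_n}$. Conversely, for $j=1,2$,
$$
\PP_j(\i\lambda_n)(y_{n,j}-v_j)=[\PP_j(z)-\PP_j(\i\lambda_n)]v_j+\KK_jv_0.
$$
So $\|y_{n,j}-v_j\|\lesssim\|v\|/d_j$ by Lemma~\ref{rod}. We conclude that $\|v\|_+^2\asymp\delta_n$.

Now let $z=\i\lambda\in\i I_n$. By \eqref{F} and \eqref{diss},
$$
\Re F=\Re\la\PP Y,Y\ra\asymp d_1\|\Pi v_1\|^2+d_2\|\Pi v_2\|^2.
$$
We apply \eqref{O1} to $Y$. Here $\PP_jY_j+\KK_jY_0=0$ and $\|Y_0\|\gtrsim1$, while $\|\PP_0Y_0\|\lesssim1$ because $\delta_n\lesssim1$. The last term of \eqref{O1} is thus absorbed by the left-hand side, and $\|v_j\|\lesssim\|\Pi v_j\|$. Finally, $\|v_0\|\lesssim\|v_1\|+\|v_2\|$ by \eqref{shear}. Hence $\Re F\asymp\|v\|_+^2$.
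\end{proof}

\begin{proposition}\label{resol}
There are $\delta_*,C>0$ such that the following holds for all large $n$.
\begin{enumerate}
\item[(i)] $\|(\i\lambda-\A)^{-1}\|\le C/\delta_n$ whenever $|\lambda|\in I_n$.
\item[(ii)] If $\delta_n\le\delta_*$, then $\A$ has an eigenvalue $z_n$ with $|z_n-\i\lambda_n|<r_0$ and $\Re z_n\ge-C\delta_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\PP(\i\lambda)y=f$ with $\lambda\in I_n$, and put $a=\la y,\HH e\ra$. The pair $(y-aY,-aF)$ solves the problem of Lemma~\ref{gru}. Since $\|Y\|_+\lesssim1$ and $|F|\gtrsim\delta_n$, we get $\|y\|_+\lesssim\delta_n^{-1}\|f\|_-$. By Lemma~\ref{transfer}, in \eqref{red} we have $\|f\|_-\lesssim\|\tilde u\|_\E$, and so $\|u\|_\E\lesssim\delta_n^{-1}\|\tilde u\|_\E$.

(ii) If $\delta_*$ is small, Lemma~\ref{lemF} and the Cauchy estimates give $|c|\le r_0/8$ and $|c'|\le1/2$ for $|z-\i\lambda_n|\le r_0/2$. By continuity, $\Im F(\i\lambda_*)=0$ for some real $\lambda_*$ with $|\lambda_*-\lambda_n|\le r_0/8$. Then $\eps=|F(\i\lambda_*)|\asymp\delta_n$, and we may suppose that $3\eps\le r_0/4$. On the circle $|z-\i\lambda_*|=3\eps$,
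$$
|F(z)-(z-\i\lambda_*)|\le\eps+\tfrac32\eps<|z-\i\lambda_*|.
$$
By Rouch\'e's theorem, $F$ has a zero $z_n$ inside. By \eqref{F} and \eqref{red}, $z_n$ is an eigenvalue of $\LL$. As $\E_0$ is finite-dimensional, it is an eigenvalue of $\A$ for large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Necessity of the tail condition}
Suppose that $\mu$ violates \eqref{K1}. The translation by $t$ on the scalar space $L^2_\mu(\R^+)$ has squared norm $\sup\mu(t+s)/\mu(s)$, taken where $\mu(s)>0$. So the growth bound of this semigroup is zero. For a positive semigroup on an $L^2$ space, the growth bound equals the spectral bound, which belongs to the spectrum when finite \cite[Section~5.3]{ABHN}. Hence $0$ is a boundary point of $\sigma(T)$, and there are unit vectors $\phi_n\in\D(T)$ with $T\phi_n\to0$.

Since $T$ is injective, $\phi_n\rightharpoonup0$, and so $\int\mu\phi_n\to0$. After subtracting small multiples of a fixed element of $\D(T)$, we may assume that $\int\mu\phi_n=0$. Fix a nonzero $a\in\mathcal X$, and let $u_n$ have $\eta=a\phi_n$ as its only nonzero component. Its vector $y$ is zero. Thus $u_n\in\D(\A)$, $\|u_n\|_\E\asymp1$ and $\A u_n\to0$. Consequently $0\in\sigma(\A)$ and $S(t)(1-\A)^{-1}u_n-u_n\to0$ for each $t$. The argument for $\nu$ is the same.

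\subsection{Decay rate}
Assume \eqref{K1} and \eqref{K2}. Lemma~\ref{transfer} gives $\i\R\subset\varrho(\A)$. By the Gearhart-Pr\"uss theorem \cite{Pr}, a contraction semigroup on a Hilbert space is exponentially stable exactly when its resolvent exists and is bounded on $\i\R$. So (i) follows from Proposition~\ref{resol}(i).

For (ii) we use the following tool, for which we claim no novelty. For polynomial resolvent growth it is the Borichev-Tomilov theorem \cite{BT}, which is all that Theorem~\ref{thm:rates} needs. Growth of positive increase and normal semigroups are treated in \cite{RSS}. Since $\delta_n$ may behave irregularly, we include a proof.

\begin{lemma}\label{abstract}
Let $\A$ generate a contraction semigroup $S(t)$ on a Hilbert space, with $\i\R\subset\varrho(\A)$. Put $\mathsf R(z)=(z-\A)^{-1}$ and $[\lambda]=\max\{1,|\lambda|\}$. Then, for $t\ge1$,
$$
\|S(t)\A^{-1}\|\le C\sup_{\lambda\in\R}\frac1{[\lambda]}\exp\Big(-\frac t{2\|\mathsf R(\i\lambda)\|}\Big).
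$$
\end{lemma}

\begin{proof}
Fix $t$, call $1/R$ the supremum, and set $\kappa(\lambda)=\log_+(R/[\lambda])$. Then $\kappa(\lambda)\le t/(2\|\mathsf R(\i\lambda)\|)$, and in particular $0\le\log R\le Ct$. On the half-line $\Im z=\lambda$, $\Re z\ge-1/(2\|\mathsf R(\i\lambda)\|)$, the Neumann series and the Hille-Yosida bound give $\|\mathsf R(z)\|\le2\|\mathsf R(\i\lambda)\|$. Consider the curve
$$
z(\lambda)=\frac{1-\kappa(\lambda)}t+\i\lambda,\qquad\text{on which}\quad|z'|\le2,\quad|\e^{zt}|=\e\min\{1,[\lambda]/R\}.
$$
By the resolvent identity, $\|\mathsf R(z(\lambda))v\|\le2\|\mathsf R(1/t+\i\lambda)v\|$, and the same holds for the adjoints. The Plancherel theorem then yields
\begin{equation}\label{planch}
\int_\R\big(\|\mathsf R(z(\lambda))v\|^2+\|\mathsf R(z(\lambda))^*v\|^2\big)\d\lambda\le Ct\|v\|^2.
\end{equation}
For unit vectors $v,v'$ and $u=\A^{-1}v$, Laplace inversion gives
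$$
t\la S(t)u,v'\ra=\frac1{2\pi\i}\int_{\Re z=1/t}\e^{zt}\la\mathsf R(z)^2u,v'\ra\,\d z.
$$
We move a bounded part of the contour to obtain the curve $z(\lambda)$. By \eqref{planch}, the part $|\lambda|\le1$ contributes at most $Ct/R$. For $|\lambda|\ge1$ we write
$$
\mathsf R(z)^2u=z^{-1}\mathsf R(z)^2v+z^{-2}\mathsf R(z)v+z^{-2}u.
$$
There $|\e^{zt}/z|\le\e/R$. By \eqref{planch}, the first two terms contribute at most $Ct/R$ and $C\sqrt t/R$. The third contributes at most $C(1+\log R)/R$. Dividing by $t$ completes the proof.
\end{proof}

We combine the lemma with Proposition~\ref{resol}(i) and \eqref{gap}. A bounded range of frequencies contributes ${\rm O}(\e^{-c't})$ for some $c'>0$, which is dominated by the term $n=n_0$ if $c$ is small. This proves the upper bound in (ii). Since $\delta_n\gtrsim n^{-2}$ by \eqref{crude}, we also obtain $\|S(t)\A^{-1}\|\lesssim t^{-1/2}$.

\subsection{Optimality}
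Let $\inf\delta_n=0$. Proposition~\ref{resol}(ii) provides eigenvalues with real parts arbitrarily close to zero, so $S(t)$ is not exponentially stable. For every $n$ to which it applies,
$$
\|S(t)\A^{-1}\|\ge\frac{\e^{t\Re z_n}}{|z_n|}\gtrsim\frac{\e^{-C\delta_nt}}n.
$$
For the other indices $n\ge n_0$, the numbers $\delta_n$ are bounded away from zero. After enlarging $C$, their terms are dominated by the bound coming from one fixed eigenvalue. \qed

\section{Estimates of the Damping Numbers}\label{sec:delta}

In Sections~\ref{sec:delta}--\ref{sec:rates} we assume \eqref{K2}. We fix $j\in\{1,2\}$, take $n$ large, and abbreviate $\lambda=\lambda_n$, $d=d_j(\lambda)$, $\Lambda=\Lambda_j(\i\lambda)$ and $\PP_j=\PP_j(\i\lambda)$. Note that $1\lesssim d\le|\Lambda|={\rm o}(\lambda)$.

\begin{lemma}\label{up}
Let $\BB_\pm=\i\lambda(\EE_j(\i\lambda)\mp\sigma_0\JJ)$. For all Lipschitz $4\times4$ matrix functions $\VV_\pm$,
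$$
\delta_{n,j}\lesssim\sum_\pm\Big(d\|\VV_\pm\|^2+\|\VV_\pm\|^2_{W^{1,1}}+\|1-\BB_\pm\VV_\pm\|_{L^1}^2\Big).
$$
\end{lemma}

\begin{proof}
Let $y\in H^1$. Call $X$ the sum of $\|\PP_jy\|_{L^1}$ and of the moduli of the four boundary values of $y$ that vanish in $\V_j$. We claim that
\begin{equation}\label{L1}
d\|y\|^2\lesssim X^2.
\end{equation}
Pairing $\PP_jy$ with $y$ gives $d\|\Pi y\|^2\lesssim X\|y\|_{L^\infty}$. By \eqref{O2}, it follows that $d\|y\|^2\lesssim X\|y\|_{L^\infty}+X^2$. Next, the matrix $\EE=\Re\EE_j(\i\lambda)$ is symmetric, uniformly positive and uniformly Lipschitz. By \eqref{ghat},
$$
y_x=\i\lambda\JJ\EE y+{\rm O}(d)y-\JJ\PP_jy.
$$
Since $\EE\JJ\EE$ is real and symmetric, $|(y^*\EE y)_x|\lesssim d|y|^2+|y||\PP_jy|$. Therefore $\|y\|_{L^\infty}^2\lesssim d\|y\|^2+X\|y\|_{L^\infty}$. The two estimates together give $\|y\|_{L^\infty}\lesssim X$, and then \eqref{L1}.

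By \eqref{ampe}, $\KK_je_n=\sum_\pm f_\pm\e^{\pm\i\lambda\int_0^x\sigma_0}$, with $f_\pm$ bounded in $W^{1,\infty}$. For
$$
y=y_{n,j}+\sum_\pm\VV_\pm f_\pm\e^{\pm\i\lambda\int_0^x\sigma_0}
$$
we have
$$
\PP_jy=\sum_\pm\big[(\BB_\pm\VV_\pm-1)f_\pm-\JJ(\VV_\pm f_\pm)_x\big]\e^{\pm\i\lambda\int_0^x\sigma_0}.
$$
The conclusion follows from \eqref{L1} and the embedding $W^{1,1}\subset L^\infty$.
\end{proof}

\begin{lemma}\label{low}
For every $\Theta\in\V_j$,
\begin{equation}\label{dual}
|\la\KK_je_n,\Theta\ra|\lesssim\sqrt{\delta_{n,j}/d}\,\big(\|(\i\lambda\HH_j-\JJ\partial_x)\Theta\|+|\Lambda|\|\Theta\|\big).
\end{equation}
Moreover, let $\sigma_i\in\Sigma_j$, and let $I\subset[0,\ell]$ be an interval of length $\eps$, possibly depending on $n$, with $\lambda\eps\to\infty$. Then
\begin{equation}\label{bump}
\delta_{n,j}\gtrsim d\eps\Big(\lambda\sup_I|\sigma_i-\sigma_0|+\eps^{-1}+|\Lambda|\Big)^{-2}.
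\end{equation}
\end{lemma}

\begin{proof}
We have $\la\KK_je_n,\Theta\ra=-\la y_{n,j},\PP_j^*\Theta\ra$, so \eqref{dual} follows from \eqref{diss}. Put $a=\Gamma_j(\sigma_i,\sigma_0)a_{\sigma_0}$, where $a_{\sigma_0}$ is the amplitude of $e_n$. By \eqref{coup} and \eqref{ampe}, $1/a$ is bounded in $W^{1,\infty}$. Let $\theta$ be the tent function of height $1$ supported in $I$, and take
$$
\Theta=\theta\,\bar a^{-1}\e^{\i\lambda\int_0^x\sigma_0}r_j(\sigma_i).
$$
Then $\la\KK_je_n,\Theta\ra=\eps/2+{\rm O}(1/\lambda)$. The error comes from the wave with $-\sigma_0$, after one integration by parts. On $I$ we have $(\i\lambda\HH_j-\JJ\partial_x)\Theta=\i\lambda(\sigma_i-\sigma_0)\JJ\Theta+{\rm O}(1/\eps)$. Thus \eqref{dual} gives \eqref{bump}.
\end{proof}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

By Theorem~\ref{thm:main}, we must show that $\inf\delta_n>0$ if and only if (a) or (b) holds.

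\subsection{Sufficiency}
Suppose that the kernel of block $j$ is bounded, and that for some $\sigma_i\in\Sigma_j$ the function $\tau_i$ is constant on a set $Z$ of positive measure. Then $\Lambda$ is bounded. Assume that $\delta_{n,j}\to0$ along a subsequence. For a fixed real $\theta\in C_c^\infty(0,\ell)$ and $a$ as in the last proof, take
$$
\Theta=\theta\,\bar a^{-1}\e^{\i\lambda\int_0^x\sigma_i}r_j(\sigma_i).
$$
The right-hand side of \eqref{dual} tends to zero, while $\la\KK_je_n,\Theta\ra=\int_0^\ell\theta\,\e^{-\i\lambda\tau_i}\d x+{\rm O}(1/\lambda)$. Hence $\e^{-\i\lambda\tau_i}\rightharpoonup0$ in $L^2$ along the subsequence. This contradicts $|\int_Z\e^{-\i\lambda\tau_i}\d x|=|Z|>0$.

\subsection{Necessity}
Call a Lipschitz function $\Xi\ge0$ on $(0,\infty)$ \emph{negligible} if the set $\{\Xi>\eps\}$ has asymptotic density zero for every $\eps>0$. Finite sums of negligible functions are negligible. By \eqref{gap}, a negligible function satisfies $\liminf\Xi(\lambda_n)=0$. We show that, if (a) fails, then $\delta_{n,1}\lesssim\Xi(\lambda_n)$ with $\Xi$ negligible. The same argument applies to (b) and $\delta_{n,2}$, and the theorem follows.

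Let first $\mu$ be unbounded. By \eqref{crude}, it is enough to show that $Z=\{d_1\le K^2\}$ has density zero for every $K>0$, for then we may take $\Xi=1/(1+d_1)$. By the Fatou lemma, the mean of $d_1$ on $(0,R)$ tends to infinity with $R$, so $d_1$ is unbounded. Choose $t_1,t_2,\ldots$ with $\sqrt{d_1(t_{i+1})}>\sqrt{d_1(t_i)}+2K$. By \eqref{sub}, the translates $Z+t_i$ are pairwise disjoint. Hence $Z$ has density zero.

Let now $\mu$ be bounded, and let all the level sets of $\tau_1,\tau_2$ be null. By Lemma~\ref{rod}, \eqref{diss} and \eqref{amp}, the amplitudes of $y_{n,1}$ are bounded in $H^1$. We expand the inner product in \eqref{crude} by \eqref{wkb} and integrate by parts. This gives
$$
\delta_{n,1}\lesssim\sum_\tau\Xi_\tau(\lambda_n),\qquad\Xi_\tau(\lambda)=\max_{0\le x\le\ell}\Big|\int_0^x\e^{\i\lambda\tau}\Big|,
$$
where $\tau$ runs over the functions $\int_0^x(\sigma_i\pm\sigma_0)$, $i=1,2$. Each of them has null level sets. So, for fixed $x$, the integral is the Fourier transform of a finite measure without atoms. By Wiener's theorem, its mean square on $(0,R)$ tends to zero as $R\to\infty$. Restricting $x$ to a finite grid of mesh $\eps$ changes the maximum by at most $\eps$. Thus the Lipschitz function $\Xi_\tau$ is negligible. \qed

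\section{Proofs of Theorems \ref{thm:const} and \ref{thm:rates}}\label{sec:rates}

We estimate $\delta_{n,1}$. The argument for $\delta_{n,2}$ is identical.

\subsection{Constant coefficients}
We have $\EE_1(\i\lambda)=\HH_1+\kappa\Pi$, with $\lambda|\kappa|\asymp|\Lambda|$ and $\kappa\to0$. Since $\chi_g$ and $c_g$ do not both vanish, \eqref{det} gives $|\BB_\pm^{-1}|\lesssim(\lambda|\chi_g|+|\Lambda|)^{-1}$. Lemma~\ref{up} with $\VV_\pm=\BB_\pm^{-1}$ yields
$$
\delta_{n,1}\lesssim d\,(\lambda|\chi_g|+|\Lambda|)^{-2}.
$$
The reverse inequality follows from \eqref{crude} if $\chi_g\ne0$. If $\chi_g=0$, it follows from \eqref{bump} with $I=[0,\ell]$ and $\sigma_i=\sigma_0$. Theorem~\ref{thm:const} is proved. \qed

\subsection{Smooth coefficients}
Write $m=m_g$ and $\alpha=\alpha_g$. Since $\sup_nn^{-1}\exp(-tn^{-\beta})\asymp t^{-1/\beta}$ for $\beta>0$, Theorem~\ref{thm:rates} follows from Theorem~\ref{thm:main} once we show that
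\begin{equation}\label{goal}
\delta_{n,1}\asymp\lambda^{-\beta(m,\alpha)}.
\end{equation}
We first observe that $d\asymp|\Lambda|\asymp\lambda^\alpha$. Indeed,
$$
|\Lambda|\le\int_0^\infty\min\{2,\lambda s\}(-\d\mu)=\lambda\int_0^{2/\lambda}\mu\lesssim\lambda^\alpha.
$$
If $\alpha=0$, the lower bound for $d$ is \eqref{K2}. If $\alpha>0$, then $d\ge(1-\cos a)[\mu(a/\lambda)-\mu(1/\lambda)]\gtrsim\lambda^\alpha$ for a small fixed $a>0$.

If $m=0$, then $\BB_\pm^{-1}={\rm O}(1/\lambda)$ in $W^{1,\infty}$, so \eqref{goal} follows from Lemma~\ref{up} and \eqref{crude}. If $m=\infty$, then $\sigma_0$ equals $\sigma_1$ or $\sigma_2$ on an interval, so \eqref{goal} follows from \eqref{crude} and \eqref{bump}. From now on $1\le m<\infty$.

\subsection*{Upper bound}
Let $\omega=0$ if $\alpha\ge1/(m+1)$, and $\omega=\lambda^{1/(m+1)}$ otherwise. Set
$$
D=d+\omega,\qquad\eps=(D/\lambda)^{1/m},\qquad\Delta(x)=\lambda|\chi_g(x)|+D,
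$$
and note that $\eps D\gtrsim1$. By \eqref{ghat}, we have $\BB_\pm+\omega\Pi=\i\lambda(\HH_1\mp\sigma_0\JJ+\kappa\Pi)$, where
$$
|\Im\kappa|\asymp|\kappa|\asymp D/\lambda\to0,\qquad|\kappa_x|\lesssim D/\lambda.
$$
Near the zeros of $\chi_g$, the real function $c_g$ is bounded away from zero. Hence $\lambda|\chi_g+c_g\kappa|\asymp\Delta$ on $[0,\ell]$. By \eqref{det} and Cramer's rule, $\XX=(\BB_\pm+\omega\Pi)^{-1}$ satisfies
$$
|\XX|\lesssim\Delta^{-1},\qquad|\XX_x|\lesssim\Delta^{-1}+\lambda|\chi_g'|\Delta^{-2}.
$$
The matrix $\VV_\pm=\XX+\omega\XX\Pi\XX$ obeys the same bounds, and $1-\BB_\pm\VV_\pm=(\omega\Pi\XX)^2$. The zeros of $\chi_g$ are finitely many and of order at most $m$, and $\chi_g$ is locally monotone on each side of them. Therefore
$$
\int_0^\ell\Delta^{-2}\,\d x\lesssim\eps D^{-2},\qquad\int_0^\ell\lambda|\chi_g'|\Delta^{-2}\,\d x\lesssim D^{-1}.
$$
Lemma~\ref{up} now gives
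$$
\delta_{n,1}\lesssim d\eps D^{-2}+D^{-2}+\omega^4\eps^2D^{-4}.
$$
If $\alpha\ge1/(m+1)$, the right-hand side is $\lesssim\eps/d\asymp\lambda^{-\alpha-(1-\alpha)/m}$. Otherwise $\eps\asymp1/D$, and it is $\lesssim\lambda^{-2/(m+1)}$. In each case the exponent is $\beta(m,\alpha)$.

\subsection*{Lower bound}
Let $x_0$ be a zero of $\chi_g$ of order $m$. By \eqref{chi}, it is a zero of order $m$ of $\sigma_i-\sigma_0$ for one $i\in\{1,2\}$, and the other difference does not vanish there. If $\alpha\ge1/(m+1)$, we apply \eqref{bump} on an interval of length $\eps=(d/\lambda)^{1/m}$ containing $x_0$. We obtain $\delta_{n,1}\gtrsim\eps/d$, as required.

Let now $\alpha<1/(m+1)$. We choose a real vector $v$ as follows.
\begin{itemize}
\item If $x_0$ is an interior point, $v=r_1(\sigma_i)$.
\item If $x_0$ is an endpoint, $v$ satisfies the boundary conditions at $x_0$, and its coordinates along $r_1(\pm\sigma_i)$ are not both zero.
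\end{itemize}
The second choice is possible. Indeed, the boundary conditions define a coordinate plane, which cannot be the span of the other two eigenvectors, as these have no zero component. At an endpoint, one component of $e_n(x_0)$ vanishes, so we also multiply $e_n$ by a unimodular constant to make $e_n(x_0)$ real.

Let $\Theta^0$ solve $(\i\lambda\HH_1-\JJ\partial_x)\Theta^0=0$ with $\Theta^0(x_0)=v$. By \eqref{amp}, its amplitudes are bounded in $W^{1,\infty}$. Take a smooth cutoff $\theta$ with small support, equal to $1$ near $0$, and set $\Theta=\theta(\lambda^\alpha(x-x_0))\Theta^0\in\V_1$. The bracket in \eqref{dual} is $\lesssim\lambda^{\alpha/2}\asymp\sqrt d$, so
\begin{equation}\label{test}
|\la\KK_1e_n,\Theta\ra|^2\lesssim\delta_{n,1}.
\end{equation}
We expand $e_n$ and $\Theta$ by \eqref{wkb} with base point $x_0$. The inner product becomes a sum of eight oscillatory integrals, whose amplitudes have uniformly bounded variation. Six have no stationary point and are ${\rm O}(1/\lambda)$. The other two are
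$$
\int_0^\ell\theta(\lambda^\alpha(x-x_0))A_\pm(x)\,\e^{\pm\i\lambda\tau(x)}\d x,\qquad\tau(x)=\int_{x_0}^x(\sigma_0-\sigma_i)\sim c_0(x-x_0)^{m+1}.
$$
Here $c_0\ne0$, and $A_\pm$ are bounded in $W^{1,\infty}$. By \eqref{coup}, \eqref{ampe} and the choice of $v$, we have $|A_+(x_0)|+|A_-(x_0)|\asymp1$.

Put $\eps_0=\lambda^{-1/(m+1)}$. An integration by parts shows that the region $|x-x_0|\ge R\eps_0$ contributes ${\rm O}(\eps_0R^{-m})$. In the remaining region we substitute $x=x_0+\eps_0r$ and use $\lambda^\alpha\eps_0\to0$. Letting $n\to\infty$ and then $R\to\infty$, we find
$$
\la\KK_1e_n,\Theta\ra=\eps_0\big[A_+(x_0)\,\mathcal I+A_-(x_0)\,\overline{\mathcal I}+{\rm o}(1)\big],\qquad\mathcal I=\int\e^{\i c_0r^{m+1}}\d r.
$$
The integral is over $\R$ at an interior point, and over a half-line at an endpoint. On each half-line it is nonzero, with argument $\pm\pi/(2m+2)$.

At an interior point, it follows that $\Re\mathcal I>0$, and $A_-(x_0)=0$. At an endpoint, $\mathcal I$ and $\overline{\mathcal I}$ are linearly independent over $\R$, and $A_\pm(x_0)$ are real. In both cases the bracket is bounded away from zero. By \eqref{test}, $\delta_{n,1}\gtrsim\lambda^{-2/(m+1)}$. This proves \eqref{goal} and Theorem~\ref{thm:rates}. \qed

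\section{Proof of Theorem \ref{thm:deg}}\label{sec:deg}

\subsection{Mixed conditions}
By Theorem~\ref{thm:exp}, only the necessity of \eqref{K2} remains to be shown. Suppose that $d_1(\lambda')\to0$ along a sequence $\lambda'\to\infty$. The case of $d_2$ is identical.

Choose $i\in\{1,2\}$ with $\sigma_i\ne\sigma_0$. The real matrix $\EE=\Re\EE_1(\i\lambda')$ has the same form as $\HH_1$ and tends to it. So $\JJ\EE$ has eigenvalues $\pm\sigma\to\pm\sigma_i$. The eigenvectors $r_\pm\to r_1(\pm\sigma_i)$ differ by the sign of their middle components.

Fix $K\in\mathbb N$. By Dirichlet's approximation theorem, there are $n\in\{1,\ldots,K\}$ and $\omega\in(\pi/\ell)\mathbb Z$ such that $\lambda=n\lambda'$ satisfies $|\lambda\sigma-\omega|\le\pi/(K\ell)$. Iterating \eqref{sub}, we get $|\Lambda_1(\i\lambda)-n\Lambda_1(\i\lambda')|\le K^2d_1(\lambda')$. The left-hand side equals $\lambda|\hat\mu(\i\lambda)-\hat\mu(\i\lambda')|$. Together with \eqref{ghat}, this gives
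$$
\lambda|\EE_1(\i\lambda)-\EE|\le\lambda|\EE_1(\i\lambda)-\EE_1(\i\lambda')|+\lambda|\Im\EE_1(\i\lambda')|\lesssim K^2d_1(\lambda').
$$
Let $y_1=r_+\e^{\i\omega x}+r_-\e^{-\i\omega x}$. Its middle components are multiples of $\sin\omega x$ and the others of $\cos\omega x$, so $y_1\in\V_1$. Since $\omega/\lambda\to\sigma_i\ne\sigma_0$, the equation $\PP_0(\i\lambda)y_0=\KK_1^\top y_1$ has a solution $y_0=(a\sin\omega x,a'\cos\omega x)$ with $a,a'={\rm O}(1/\lambda)$. For $y=(y_0,y_1,0)$ and $f=\PP(\i\lambda)y$, we obtain
$$
\|f\|\lesssim K^{-1}+K^2d_1(\lambda')+\lambda^{-1}.
$$
Let $u$ consist of the eight components of $y$ other than $p,q$, together with $\eta=\vartheta_x(1-\e^{-\i\lambda s})/(\i\lambda)$ and $\zeta=0$. The flux associated to $u$ is $p-\varpi\hat g(\i\lambda)f_p$. As $f_p$ is a multiple of $\cos\omega x$, the correction has $H^1$ norm $\lesssim\|f\|$. Hence $u\in\D(\LL)$, $\|u\|_\E\gtrsim1$ and $\|(\i\lambda-\LL)u\|_\E\lesssim\|f\|$.

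We let $\lambda'\to\infty$ and then $K\to\infty$. Since $\dim\E_0<\infty$, the operator $\A$ cannot have a bounded resolvent on $\i\R$. So $S(t)$ is not exponentially stable. \qed

\subsection{Clamped conditions}
We first check that $\i\R\subset\varrho(\A)$. Let $\PP(\i\lambda)y=0$ with $\lambda\ne0$. As $d_2(\lambda)>0$, we have $q=0$, and then $\xi=N=0$. Three of the equations become
$$
\i\lambda\rho_1W=-lQ,\qquad W_x=l\Phi,\qquad\i\lambda\rho_1\Phi=Q_x.
$$
They force $\Phi=0$, and then $W=Q=\Psi=0$. Hence $M=-\gamma\vartheta$ is constant, so $\vartheta=0$ and $p=0$. Lemma~\ref{transfer}(i) applies.

The functions $\Lambda_1,\Lambda_2$ are bounded on $\i\R$. By Lemma~\ref{transfer}(ii) and the Gearhart-Pr\"uss theorem, it remains to exclude a sequence $\lambda\to\infty$ and vectors $y\in\V$ with $\|y\|=1$ and $\PP(\i\lambda)y\to0$.

For such a sequence, \eqref{diss} gives $q\to0$, and \eqref{O1} gives $y_2\to0$. By \eqref{amp}, the amplitudes of $y_0,y_1$ are bounded in $H^1$, so we may assume that they converge uniformly. Let $\sigma=\pm\sigma_0$, which belongs to both $\Sigma_1$ and $\Sigma_2$, and let $\theta\in C_c^\infty(0,\ell)$.

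We pair the axial block of the equation with $\Theta=\theta\,\e^{\i\lambda\sigma x}r_2(\sigma)$. Since $\PP_2(\i\lambda)^*\Theta$ is bounded, we get $\la\KK_2y_0,\Theta\ra\to0$. By \eqref{coup} and the Riemann-Lebesgue lemma, the amplitudes of $y_0$ tend to zero. Next, we pair the shear block with $\theta\,\e^{\i\lambda\sigma x}r_0(\sigma)$. In the same way, the amplitudes of $y_1$ along $r_1(\pm\sigma_0)$ tend to zero.

Call $a_\pm$ the other two amplitudes of $y_1$. The conditions $\Psi(0)=0$ and $\vartheta(0)=0$ give $a_+(0)+a_-(0)\to0$ and $a_+(0)-a_-(0)\to0$. Thus $y_1(0)\to0$. Since $\PP_1(\i\lambda)y_1\to0$, estimate \eqref{amp} and the Gronwall lemma yield $y_1\to0$. This contradicts $\|y\|=1$. \qed

\end{document}
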